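\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of the Orbital Linearization Theorem\\ for Smooth Completely Integrable Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Zung's theorem that a smooth vector field on $\bbR^n$ with $n-1$ first integrals is, near a nondegenerate singular point and in suitable smooth coordinates, a linear vector field multiplied by a first integral. The main step, the periodicity of the flow in the elliptic case, is reduced to the mean value formula and the non-flatness of one determinant. We also show that the hypothesis concerning zero eigenvalues can be omitted, as Zung conjectured.
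\end{abstract}

\section{Introduction}

This paper gives a short proof of the following theorem of Zung \cite[Theorem~1.1]{Zung2017}. Smooth means $C^\infty$ throughout.

\begin{thm}\label{thm:main}
Consider a smooth vector field $X$ near the origin $O$ of $\bbR^n$, with $X(O)=0$. Let $k\ge0$ be the algebraic multiplicity of $0$ as an eigenvalue of $DX(O)$. Suppose that:
\begin{enumerate}\itemsep=0pt
\item[i)] $X$ has smooth first integrals $F_1,\dots,F_{n-1}$ such that $\omega=\dd F_1\wedge\dots\wedge\dd F_{n-1}$ is non-zero almost everywhere;
\item[ii)] $DX(O)$ has a non-zero semisimple part, and $\omega$ has a non-zero Taylor series at $O$;
\item[iii)] if $k\ge1$, then $\dd F_1(O),\dots,\dd F_k(O)$ are linearly independent.
\end{enumerate}
Then, in suitable smooth coordinates centered at $O$,
\[
X=FX^{(1)},
\]
with $X^{(1)}$ linear and semisimple, $F$ smooth, $X^{(1)}(F)=0$ and $F(O)=1$.
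\end{thm}

As in \cite{Zung2017}, we first normalize $X$ up to a flat term and then treat real and imaginary eigenvalues separately. Most of the work in \cite{Zung2017} goes into the imaginary, or elliptic, case. There the first integrals are modified by Ziglin's lemma, and de~Rham division and injectivity estimates on shrinking balls produce some periodic orbits. Periodicity is then propagated across the singular set of the first integrals, and a blow-up shows that the period is smooth.

We avoid all of these steps by constructing the period \emph{before} knowing that any orbit is closed. Let $\varphi_t$ be the flow of $X$ and $A$ its linear part. The implicit function theorem gives a smooth function $T$ for which the displacement $v(x)=\varphi_{T(x)}(x)-x$ is flat and orthogonal to $Ax$. Conservation of the $F_i$ gives $n-1$ more homogeneous linear equations for $v(x)$. The determinant of these $n$ equations is not flat, so $v=0$.

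The rest of the proof is also elementary. We do not invoke the formal linearization theorem of \cite{Zung2015}, the Sternberg--Chen theorem \cite{Chen,Sternberg}, or invariant manifolds, and zero eigenvalues are included at every step. Besides calculus and linear algebra, we use three classical facts, stated where they are needed: the formal Poincar\'e--Dulac theorem, Borel's lemma and Gordan's lemma.

Section~\ref{sec:prelim} contains the normalization up to a flat term, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:iii} is a complement, not needed for that proof. It shows that condition~iii) can be omitted, which was proved for $n=2$ and conjectured for all $n$ in \cite{Zung2017}.

Several ingredients come from earlier work. Lemma~\ref{lem:formal} is a special case of the formal theorem of \cite{Zung2015}, and its proof condenses arguments of \cite{Zung2002,Zung2015}. The use of invariant polynomials in Proposition~\ref{prop:flat}, and of Bochner's averaging \cite{Bochner} to finish the elliptic case, follows \cite{Zung2017}. Section~\ref{sec:hyp} is the classical path-method proof of the Sternberg--Chen theorem (see \cite{Roussarie,Stolovitch}), with two cones in place of the stable and unstable manifolds. The substitution used to construct $T$ is the one in Tougeron's implicit function theorem \cite{Tougeron}. For integrable systems with several commuting vector fields, which we do not consider, see Jiang's theorem in the weakly hyperbolic case \cite{Jiang} and the survey \cite{Zung2026}.

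\section{Preliminary results}\label{sec:prelim}

Put $A=DX(O)$. We identify a matrix with the linear vector field that it defines, and we shrink neighborhoods of $O$ without comment. Note that non-flatness is an open condition, since a derivative which is non-zero at $O$ is non-zero nearby. In particular, $\omega$ has a non-zero Taylor series at every point near $O$.

\subsection{Formal first integrals}\label{sec:formal}

\begin{lem}\label{lem:formal}
Let $Z$ be a formal vector field in $n$ variables which vanishes at the origin and commutes with the semisimple part $S\neq0$ of its linear part. Suppose that $Z$ has formal first integrals $G_1,\dots,G_{n-1}$ with $\dd G_1\wedge\dots\wedge \dd G_{n-1}\ne0$. Then $Z=fS$ for a formal series $f$ with $S(f)=0$ and $f(0)=1$, and the ratios of the non-zero eigenvalues of $S$ are rational.
\end{lem}

\begin{proof}
In complex linear coordinates, write $S=\sum\lambda_jz_j\partial_j$ with $\lambda_1\ne0$, and $Z=\sum Z_j\partial_j$. On series truncated at any given order, $S$ and $Z-S$ are commuting operators, the first semisimple and the second nilpotent. The kernel of an operator lies in the kernel of its semisimple part, so $S(G_i)=0$ for all $i$.

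Over the fraction field of $\bbC[[z]]$, the common kernel of the $\dd G_i$ is a line. Hence $Z=fS$ with $f=Z_1/(\lambda_1z_1)$. Moreover $z_1$ divides $Z_1$. If $\lambda_j\ne0$ for some $j\ne1$, this follows from $\lambda_jz_jZ_1=\lambda_1z_1Z_j$. Otherwise it follows from $[S,Z]=0$, which then gives $Z_1=z_1\partial_1Z_1$. Thus $f$ is a formal series. Comparing linear parts gives $f(0)=1$, and $[S,Z]=S(f)S$ gives $S(f)=0$.

Finally, choose a $\bbQ$-linear map $\ell\colon\sum\bbQ\lambda_j\to\bbQ$ with $\ell(\lambda_1)=1$. The $G_i$ contain only monomials $z^\alpha$ with $\sum\alpha_j\lambda_j=0$, so they are annihilated by $\sum\ell(\lambda_j)z_j\partial_j$. This field is therefore proportional to $S$ as well, that is, $\lambda_j/\lambda_1=\ell(\lambda_j)\in\bbQ$.
\end{proof}

The Poincar\'e--Dulac theorem says that a formal vector field vanishing at the origin can be made to commute with the semisimple part of its linear part, by a formal change of coordinates tangent to the identity. Apply it, and then Lemma~\ref{lem:formal}, to the Taylor series of $X$ at any zero $p$ near $O$. We find that
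\begin{equation}\label{eq:spectrum}
\text{$DX(p)$ is semisimple and its non-zero eigenvalues have rational ratios.}
\end{equation}
In particular, if $\lambda_1\neq0$ is an eigenvalue of $A$, then the real number $\tr A^2$ is a positive multiple of $\lambda_1^2$. So $\tr A^2\ne0$, and the non-zero eigenvalues of $A$ are either all real (the \emph{hyperbolic case}) or all purely imaginary (the \emph{elliptic case}).

\subsection{The linear part along the singular locus}

By iii), we can take $F_i-F_i(O)$, $i\le k$, as the first $k$ coordinates. The first $k$ components of $X$ then vanish identically. The others have independent differentials at $O$, because $A$ has rank $n-k$. Consequently,
\begin{equation}\label{eq:N}
\text{$X$ vanishes on a $k$-dimensional submanifold $N$ through $O$.}
\end{equation}
This is our only use of iii). We take $N$ to be a small ball; if $k=0$, then $N=\{O\}$.

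\begin{lem}\label{lem:linear}
There are smooth coordinates $x=(c,y)\in\ker A\oplus\im A$ and a smooth function $\mu(c)>0$, with $\mu(0)=1$, such that $N=\{y=0\}$ and $X(x)=\mu(c)Ax+O(|y|^2)$.
\end{lem}

\begin{proof}
Label the eigenvalues of $DX(p)$ continuously along a path in $N$ starting at $O$. The ratios $\lambda_j/\lambda_1$ are rational by \eqref{eq:spectrum}, hence constant. So the spectrum of $DX(p)$ is that of $A$ multiplied by the smooth function $\mu(p)=\big(\tr DX(p)^2/\tr A^2\big)^{1/2}$.

The matrices $DX(p)/\mu(p)$ are semisimple with a fixed spectrum. Their spectral projectors $\pi_\lambda(p)$ are fixed polynomials in them, so they are smooth in $p$. The usual intertwining matrix $K(p)=\sum_\lambda\pi_\lambda(p)\pi_\lambda(O)$ is real and satisfies
\[
K(O)=I,\qquad DX(p)K(p)=\mu(p)K(p)A .
\]
Since $T_ON=\ker A$, the map $N\times\im A\to\bbR^n$, $(p,y)\mapsto p+K(p)y$, is a local diffeomorphism. We have $X(p+K(p)y)=K(p)\mu(p)Ay+O(|y|^2)$, so it gives the required coordinates once $N$ is parametrized by $c\in\ker A$.
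\end{proof}

\subsection{Normalization up to a flat term}

From now on, \emph{flat} without further qualification means smooth and vanishing with all derivatives on $N$. Each derivative of a flat function is locally $O(|y|^m)$ for every $m$. Hence a flat function stays flat when multiplied by a function which is smooth off $N$ and whose derivatives, including that of order zero, are each bounded by a negative power of $|y|$.

Borel's lemma says that any formal series in $y$, whose coefficients are smooth functions of $c$ on a fixed ball, is the Taylor series in $y$ of a smooth function of $(c,y)$.

\begin{prop}\label{prop:flat}
The coordinates $(c,y)$ can be chosen so that
\begin{equation}\label{eq:flat}
X=fA+R,
\end{equation}
where $f$ is smooth, $A(f)=0$, $f(O)=1$, and $R$ is flat.
\end{prop}

\begin{proof}
Expand $X$ in powers of $y$. Let $h(c,y)$ be an $\bbR^n$-valued homogeneous polynomial of degree $d\ge2$ in $y$, with coefficients smooth in $c$. The substitution $x\mapsto x+h$ preserves the terms of $X$ of degree less than $d$, and subtracts $\mu(c)[A,h]$ from the term of degree $d$. The operator $h\mapsto[A,h]=Dh\cdot Ax-Ah$ does not involve $c$, and it is semisimple because $A$ is. So we can choose $h$ to put the new term of degree $d$ in its kernel. Doing this for $d=2,3,\dots$ and applying Borel's lemma to the composite substitution, we obtain coordinates in which $[A,X]$ is flat.

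Now Lemma~\ref{lem:formal} applies to the Taylor series of $X$ at each point $(c,0)$, with $S=\mu(c)A$. Therefore the expansion of $X$ in powers of $y$ has the form
\[
\sum_{d\ge0}f_d(c,y)\,Ax,\qquad A(f_d)=0,\qquad f_0=\mu,
\]
with $f_d$ a homogeneous polynomial of degree $d$ in $y$. The coefficients of $f_d$ are real and smooth in $c$, because those of $f_d\,Ax$ are.

Gordan's lemma says that the non-negative integer solutions of a homogeneous linear equation with rational coefficients form a finitely generated monoid. Apply it to $\sum\alpha_j\lambda_j/\lambda_1=0$ and take real and imaginary parts of the corresponding monomials. This gives finitely many homogeneous generators $Q=(Q_1,\dots,Q_m)$ of the algebra of $A$-invariant polynomials in $y$. Thus $\sum f_d=\hat g(c,Q(y))$ for a formal series $\hat g(c,w)$ in $w$ with coefficients smooth in $c$. Realize $\hat g$ by a smooth function $g$, using Borel's lemma, and put $f=g(c,Q(y))$.
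\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In both cases we start from \eqref{eq:flat}, and $k$ is arbitrary.

\subsection{The hyperbolic case}\label{sec:hyp}

Put $X_\tau=fA+\tau R$ for $0\le\tau\le1$. It suffices to find vector fields $Z_\tau$, smooth in $(\tau,x)$, with
\begin{equation}\label{eq:homological}
[X_\tau,Z_\tau]=R,\qquad Z_\tau(O)=0 .
\end{equation}
Indeed, the isotopy $\psi_\tau$ generated by $Z_\tau$ is then defined near $O$ for $0\le\tau\le1$, and $\frac{\dd}{\dd\tau}\psi_\tau^*X_\tau=\psi_\tau^*([Z_\tau,X_\tau]+R)=0$. So $\psi_1^*X=fA$, which is the assertion of the theorem.

Diagonalize $A$ and write $y=(u,s)$, where $u$ corresponds to the positive eigenvalues and $s$ to the negative ones. Either group may be absent. Let $a$ be the least absolute value of a non-zero eigenvalue. Multiplying $f-1$ and $R$ by a cut-off function with small support, equal to $1$ near $O$, we may assume that $X_\tau-A$ has compact support and that $|X_\tau(x)-Ax|\le a|y|/6$ on $\bbR^n$. Each derivative of positive order of $X_\tau$ in $(\tau,x)$ is now bounded, so the flow $\varphi_t$ of $X_\tau$ is complete. By Gronwall's inequality for the variational equations, the derivatives of $\varphi_t$ in $(\tau,x)$ of order $r\ge1$ are bounded by $C_re^{C_r|t|}$ for some constant $C_r$.

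Choose a smooth function $\chi$ equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$, and split $R$ into the flat fields $R_+=\chi(|s|^2/|y|^2)R$ and $R_-=R-R_+$. The function $q=3|s|^2-|u|^2$ satisfies
\[
X_\tau(q)\le-2a|y|^2+a|y|^2\le-aq/3
\]
everywhere, and $q\ge|y|^2/3$ on the support of $R_+$. Hence, whenever $t\ge0$ and $\varphi_t(x)$ lies in this support,
\[
|y(\varphi_t(x))|^2\le 3q(\varphi_t(x))\le3e^{-at/3}q(x).
\]
Since $R_+$ is flat, each of its derivatives, evaluated at $\varphi_t(x)$, decays faster than any exponential as $t\to+\infty$, locally uniformly in $(\tau,x)$. By the exponential bounds on the flow, so does each derivative in $(\tau,x)$ of $\varphi_t^*R_+=(D\varphi_{-t}\cdot R_+)\circ\varphi_t$. Exchanging $u$ and $s$ gives the same statement for $\varphi_t^*R_-$ as $t\to-\infty$. Therefore
\[
Z_\tau=\int_{-\infty}^0\varphi_t^*R_-\,\dd t-\int_0^{\infty}\varphi_t^*R_+\,\dd t
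\]
is smooth in $(\tau,x)$, and it vanishes at $O$. Since $[X_\tau,\varphi_t^*R_\pm]=\frac{\dd}{\dd t}\varphi_t^*R_\pm$, we get $[X_\tau,Z_\tau]=R_-+R_+$. This is \eqref{eq:homological}.

\subsection{The elliptic case}

By \eqref{eq:spectrum}, after multiplying $X$ by a positive constant we may assume that $e^A=I$. Let $\varphi_t$ now denote the flow of $X$, which is defined near $O$ for $|t|\le2$.

\begin{lem}\label{lem:period}
There is a smooth function $T$ near $O$ such that $T(O)=1$ and $\varphi_{T(x)}(x)=x$.
\end{lem}

\begin{proof}
Since $A(f)=0$, the flow of $fA$ is $e^{tf(x)A}x$. The Taylor series of a flow at a zero of the vector field depends only on the Taylor series of the field there. So, with $T_0=1/f$, the map $\varphi_{T_0(x)}(x)-x$ is flat.

We first correct $T_0$ to make the displacement orthogonal to $Ax$. By Taylor's formula in $t$,
\begin{equation}\label{eq:return}
\langle\varphi_{T_0(x)+t}(x)-x,\,Ax\rangle=g_0(x)+t\,g_1(x)+t^2g_2(t,x),
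\end{equation}
where $g_0$ is flat, $g_1=f|Ax|^2+\text{flat}$, and $g_2$ is smooth. Near $O$ the function $g_1$ is bounded below by a positive multiple of $|y|^2$, so $b=g_0/g_1^2$ is flat. For $t=g_1\sigma$, the right side of \eqref{eq:return} becomes
\[
g_1^2\,\big(b+\sigma+\sigma^2g_2(g_1\sigma,x)\big).
\]
The implicit function theorem gives a smooth $\sigma(x)$, with $\sigma(O)=0$, for which the second factor vanishes. It is flat, because $\sigma=-b/(1+\sigma g_2)$. Put $T=T_0+g_1\sigma$ and $v(x)=\varphi_{T(x)}(x)-x$. Then $v$ is flat and $\langle Ax,v(x)\rangle=0$.

Since the flow preserves each $F_i$, we also have
\[
0=F_i(x+v(x))-F_i(x)=\Big\langle\int_0^1\nabla F_i(x+tv(x))\,\dd t,\ v(x)\Big\rangle .
\]
These $n$ equations form a system $M(x)v(x)=0$, where $M$ is a smooth square matrix whose rows are, up to flat terms,
\[
\nabla F_1,\ \dots,\ \nabla F_{n-1},\ Ax .
\]
Consider their Taylor series at $O$ as vectors over the fraction field of $\bbR[[x]]$. The first $n-1$ are independent by ii), and orthogonal to $Ax$ by \eqref{eq:flat}. The last is not orthogonal to $Ax$. So all $n$ are independent, and $\det M$ is not flat at $O$. Thus some derivative of $\det M$ has no zero near $O$, and $\det M$ cannot vanish on a non-empty open set there. It follows that $v=0$ on a dense subset of a neighborhood of $O$, hence on the whole neighborhood.
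\end{proof}

Differentiate $\varphi_{T(x)}(x)=x$ along $X$. Since $D\varphi_t\cdot X=X\circ\varphi_t$, the result is $X(T)X+X=X$. As $X\ne0$ off $N$, we get $X(T)=0$. So the flow of $TX$ is $\theta_t(x)=\varphi_{tT(x)}(x)$, and it satisfies $\theta_1=\mathrm{id}$ and $D\theta_t(O)=e^{tA}$. Bochner's average
\[
H(x)=\int_0^1e^{-tA}\theta_t(x)\,\dd t
\]
then satisfies $H(O)=O$, $DH(O)=I$ and $H\circ\theta_t=e^{tA}H$. In the coordinates given by $H$ we have $TX=A$, that is, $X=FA$ with $F=1/T$. The function $F$ is a first integral of $X$, hence of $A$, and $F(O)=1$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{The redundancy of condition iii)}\label{sec:iii}

\begin{thm}\label{thm:noiii}
The conclusion of Theorem~\ref{thm:main} holds under conditions i) and ii) alone.
\end{thm}

We used iii) only to obtain \eqref{eq:N}, so it is enough to derive \eqref{eq:N} from i) and ii). This property of the singular locus is asserted, without a detailed proof, in \cite[Remark~4.3]{Zung2017}. We prove it by counting first integrals. The order estimate \eqref{eq:order} below is a simple local analogue of the degree estimates of Shestakov and Umirbaev \cite{SU}.

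\begin{proof}
We may assume $k\ge1$, so $n\ge2$. By Section~\ref{sec:formal}, which does not use iii), $A$ is semisimple. By the implicit function theorem, $N=\{x\mid X(x)\in\ker A\}$ is a $k$-dimensional submanifold near $O$. Suppose that there are points $p_j\in N$ tending to $O$ with $\epsilon_j=|X(p_j)|>0$. Along a subsequence,
\[
X_j(z):=\epsilon_j^{-1}X(p_j+\epsilon_jz)\longrightarrow e+Az
\]
uniformly on the unit ball, for some unit vector $e\in\ker A$. Let $E_r$ be the space of polynomial first integrals of $e+Az$ of degree at most $r$. We obtain contradictory bounds on its dimension.

On polynomials of degree at most $r$, the constant field $e$ acts nilpotently and commutes with the semisimple operator $A$. So both $e$ and $A$ annihilate $E_r$. Take complex coordinates in which $A=\sum\lambda_iz_i\partial_i$, $\lambda_1\ne0$ and $e=\partial_2$. In a monomial $z^\alpha$ occurring in an element of $E_r$, we have $\alpha_2=0$, and $\alpha_1$ is determined by $\alpha_3,\dots,\alpha_n$. Hence
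\begin{equation}\label{eq:upper}
\dim E_r\le(r+1)^{n-2}.
\end{equation}

For the lower bound, let $\ord$ denote the order of vanishing at $O$, and let $\nu=\ord\omega<\infty$. For a polynomial $P$ in $n-1$ variables, write $P_F=P(F_1,\dots,F_{n-1})$. The identity $\dd P_F\wedge\bigwedge_{l\ne i}\dd F_l=\pm(\partial_iP)_F\,\omega$ gives $\ord P_F\le\ord(\partial_iP)_F+\nu+1$. By induction on the degree,
\begin{equation}\label{eq:order}
\ord P_F\le(\nu+1)\deg P\qquad\text{for } P\ne0 .
\end{equation}
Fix $d$, put $r=(\nu+1)d$, and let $V$ be the space of all $P$ of degree at most $d$. By \eqref{eq:order}, the map sending $P\in V$ to the $r$-jet of $P_F$ at $p$ is injective for $p=O$. It is therefore uniformly bounded below for $p$ near $O$.

Let $\Gamma_jP$ be the Taylor polynomial of degree $r$, at $z=0$, of the first integral $P_F(p_j+\epsilon_jz)$ of $X_j$. Fix Euclidean norms on the spaces of polynomials involved. For large $j$ we have $\|\Gamma_jP\|\ge C^{-1}\epsilon_j^r\|P\|$, while the Taylor remainder has $C^1$ norm at most $C\epsilon_j^{r+1}\|P\|$ on the unit ball. So $\Gamma_j$ is injective, and
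\[
\sup_{|z|\le1}|X_j(\Gamma_jP)|\le C'\epsilon_j\|\Gamma_jP\| ,
\]
where $C$ and $C'$ are independent of $j$ and $P$. Along a subsequence, orthonormal bases of the spaces $\Gamma_jV$ converge to an orthonormal family, which lies in $E_r$ by this inequality. Thus
\[
\dim E_{(\nu+1)d}\ge\dim V=\binom{d+n-1}{n-1},
\]
which contradicts \eqref{eq:upper} for large $d$. So $X$ vanishes on $N$ near $O$, and \eqref{eq:N} holds.
\end{proof}

\end{document}
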